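\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Cm}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\sltwo}{\mathfrak{sl}_2}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newenvironment{prf}{{\noindent \hspace{1.3em} \bf Proof.}}
                     {\hspace*{\fill} $\blacksquare$ \vspace{4pt}}

\begin{document}

\title{The quantum Euler class and the product decomposition of Fano
manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The small quantum cohomology of a Fano manifold $X$ is a family of
Frobenius algebras over a torus of dimension $\rho = b_2(X)$. It fails
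to be semisimple exactly where the norm of the quantum Euler class
vanishes. We prove that if this norm is not identically zero, then its
Newton polytope has dimension $\rho - k$, where $k$ is the number of
indecomposable factors of $X$. Hence the quantum Euler class is a unit
if and only if $X$ is a product of Fano manifolds of Picard number one
with semisimple quantum cohomology. For indecomposable $X$, a nonempty
semisimple locus is of log general type modulo anticanonical scaling.
The proof applies the maximum principle to Stokes data, and then uses
hard Lefschetz and an estimate for spaces of rational curves to split
the manifold.
\end{abstract}

\section{Introduction}

In \cite{Abr}, Abrams deformed the Euler class of a symplectic manifold
to an element $e_q$ of its quantum cohomology ring. He showed that a
specialization of this ring is semisimple exactly when $e_q$ specializes
to a unit, and he applied this test to Grassmannians and hypersurfaces.
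The class has since been studied for minuscule and cominuscule
homogeneous spaces \cite{CMP}, and it governs virtual counts of maps from
a fixed curve \cite{BP, Cel}.

The Grassmannians have Picard number one. For such a manifold the grading
makes all nonzero values of the quantum parameter equivalent, so $e_q$ is
a unit as soon as one specialization is semisimple. With several
parameters there are two separate questions. The first is whether the
generic specialization is semisimple. It has a large literature, for both
small and big quantum cohomology; see \cite{BM, HMT, LLYZ}. The second is
what the set of exceptional parameters looks like, and when it is empty.
For toric Fano manifolds, Entov and Polterovich \cite{EP} asked whether
every symplectic form gives a semisimple algebra. Ostrover and Tyomkin
\cite{OT} showed that a generic form does, but that the monotone form need
not. We know of no earlier result on the second question which applies to
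Fano manifolds in general.

We show that the exceptional set has no symmetries other than the evident
ones. Let $\delta_X$ be the determinant of quantum multiplication by
$e_q$. It is a Laurent polynomial in the quantum parameters, and it is
homogeneous for the grading by $c_1(X)$. If $X$ is a product, each factor
supplies such a grading. Our main result is the converse.

\vspace{.5\baselineskip}
\noindent
{\bf Theorem \ref{thmain}} \ {\it Let $X = X_1 \times \cdots \times X_k$
be a Fano manifold, written as a product of indecomposable factors, and
suppose $\delta_X \neq 0$. A class in $H^2(X,\Q)$ is constant on the
Newton polytope of $\delta_X$ if and only if it lies in the span of
$c_1(X_1), \ldots, c_1(X_k)$. In particular, this polytope has dimension
$b_2(X) - k$.}
\vspace{.5\baselineskip}

\noindent
This reduces the invertibility of $e_q$ to the case of Picard number one.

\vspace{.5\baselineskip}
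\noindent
{\bf Corollary \ref{counit}} \ {\it The quantum Euler class of a Fano
manifold is a unit if and only if the manifold is a product of Fano
manifolds of Picard number one whose small quantum cohomology is
semisimple.}
\vspace{.5\baselineskip}

\noindent
It also shows that the semisimple locus has hyperbolicity properties of
the kind familiar from moduli of complex structures: it has maximal
logarithmic Kodaira dimension, and few integral points (corollary
\ref{cohyp}).

The article is arranged as follows. Section \ref{secdisc} fixes notation.
An extra grading of $\delta_X$ gives complex lines of parameters along
which the quantum cohomology stays semisimple. In \S \ref{secstokes} we
show that, along such a line, the Stokes factors fall into mutually
commuting families. This is the heart of the proof. It rests on the
isomonodromy theory of \cite{Dub, GGI, Cot}; see also \cite{CDG}. The wall
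crossing involved is that of Cecotti and Vafa \cite{CV}, and the
subharmonic function we use was suggested by the support property of
Kontsevich and Soibelman \cite{KS}. In \S \ref{secsplit} the commuting
families are turned into a bigrading of $H^*(X)$.

The next two sections are geometric. Section \ref{secnef} produces a
finite map from $X$ to a product. Its use of hard Lefschetz follows ideas
of Wi\'sniewski \cite{Wis} and of de Cataldo and Migliorini \cite{dCM}.
Section \ref{secram} shows that this map is unramified, by means of
Givental's graph spaces \cite{Giv}. Dimension counts similar to the one in
proposition \ref{prenum} appear in \cite{PD}. Finally, \S \ref{seczeros}
proves the results stated above and gives examples.

\section{The Quantum Euler Class and its Norm}
   \label{secdisc}

Let $X$ be a complex Fano manifold of dimension $n \geq 1$ and Picard
number $\rho$. Write $c_1 = c_1(X)$, $H = H^*(X,\Cm)$, $N = \dim H$, and
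$(\, , )$ for the Poincar\'e pairing. Curve classes lie in $\Gamma =
H_2(X,\Z)/\mathrm{torsion}$. The small quantum cohomology is $QH^*(X) = H
\otimes \Cm[\Gamma]$. For $\tau \in H^2(X,\Cm)$, the specialization
$q^\beta \mapsto e^{\tau \cdot \beta}$ gives a product $*_\tau$ on $H$.
For $D \in H^2(X,\Cm)$ we have
\begin{equation} \label{eqdiv}
D *_\tau \ = \ D \cup \ + \sum_{\beta \neq 0} (D \cdot \beta)\,
   e^{\tau \cdot \beta}\, Q_\beta ,
\end{equation}
where $(Q_\beta \alpha, \alpha') = \langle \alpha, \alpha' \rangle_\beta$
is the genus zero two-point invariant. The sum is finite, and $Q_\beta 1 =
0$.

The {\bf quantum Euler class} $e_q$ is the quantum product of the two
halves of the diagonal class. Equivalently, $(e_q, a)$ is the supertrace
of multiplication by $a$. Its {\bf norm} is
\[
\delta_X := \det (e_q * ) \in \Cm[\Gamma].
\]
All exponents $\beta$ of $\delta_X$ satisfy $c_1 \cdot \beta = nN$.

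\begin{prop} \mbox{\rm \cite{Abr}}
   \label{prabrams} The algebra $(H, *_\tau)$ is semisimple if and only if
$\delta_X(\tau) \neq 0$. In that case $X$ has no odd cohomology.
\end{prop}
\begin{prf}
If $a$ is homogeneous for parity and nilpotent, then $(e_q * a, b) = 0$
for all $b$, being the supertrace of a nilpotent operator. Thus a unit
$e_q$ excludes nilpotents, and in particular odd classes. Conversely, in a
semisimple algebra with primitive idempotents $\epsilon_i$ we have $e_q =
\sum \epsilon_i / (\epsilon_i,\epsilon_i)$.
\end{prf}

From now on we assume $\delta_X \neq 0$. Let $\ell = c_1 \cup$, and let
$\mu$ act on $H^{2p}(X)$ by $p - n/2$. By hard Lefschetz there is an
operator $\lambda$ with $[\ell,\lambda] = 2\mu$ and $[\mu,\lambda] =
-\lambda$. We refer to the span of $\ell,\mu,\lambda$ as $\sltwo$.

We recall some standard facts \cite[\S 2]{GGI}. The quantum connection
\[
\nabla_D = \partial_D + z^{-1} D *_\tau , \qquad
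\nabla_{z\partial_z} = z\partial_z - z^{-1} c_1 *_\tau + \mu
\]
is flat. It has a fundamental solution $L(\tau,z) z^{-\mu} z^{\ell}$, where
$L$ is holomorphic for $z \neq 0$ and $L(\tau,\infty) = 1$. Here $L = P
e^{-\tau/z}$ and $P = \sum P_\beta e^{\tau \cdot \beta}$, with $P_0 = 1$
and the other coefficients determined by
\begin{equation} \label{eqrec}
z (c_1 \cdot \beta) P_\beta + [\ell, P_\beta] = - \sum_{\gamma \neq 0}
   (c_1 \cdot \gamma)\, Q_\gamma P_{\beta - \gamma}.
\end{equation}
The $H^0$-component of $P^{-1}1$ is
\begin{equation} \label{eqperiod}
\sum_\beta v_\beta\, e^{\tau \cdot \beta} z^{-c_1 \cdot \beta}, \qquad
v_0 = 1, \quad v_\beta = \langle \mathrm{pt}\, \psi^{c_1 \cdot \beta - 2}
\rangle_\beta .
\end{equation}
The $v_\beta$ are the {\bf point descendants} of $X$. It is understood that
$v_\beta = 0$ if $c_1 \cdot \beta = 1$.

\section{Stokes Factors along a Semisimple Line}
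   \label{secstokes}

Let $\Omega \subset H^2(X,\Cm)$ be the set where $\delta_X \neq 0$. Locally
on $\Omega$, the idempotents $\epsilon_1, \ldots, \epsilon_N$ are
holomorphic in $\tau$. Write $c_1 = \sum u_i \epsilon_i$. The $u_i$ are
Dubrovin's canonical coordinates, so
\begin{equation} \label{eqcan}
D = \sum_i (\partial_D u_i)\, \epsilon_i \qquad \mbox{for all } D \in
H^2(X,\Cm).
\end{equation}
Let $U = \mathrm{diag}(u_i)$, and let $\Psi \colon \Cm^N \rightarrow H$ have
columns $\epsilon_i / \sqrt{(\epsilon_i,\epsilon_i)}$. Put $f_{ij} = u_i -
u_j$. When $f_{ij}(\tau) \neq 0$, we call its argument the {\bf phase} of
the pair $(i,j)$. A real number is {\bf admissible} at $\tau$ if it is not a
phase.

We use the following result \cite[Proposition 2.5.1]{GGI}, in which the
$u_i$ need not be distinct. Its hypothesis that the big quantum product
converges near $\tau_0$ holds by the main theorem of \cite{Cot}.

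\begin{prop}
   \label{prggi} Let $\phi$ be admissible at $\tau_0 \in \Omega$. There are
$\varepsilon > 0$ and a fundamental solution $Y(\tau,z)$ of $\nabla$,
defined for $\tau$ near $\tau_0$, such that
\[
Y e^{U/z} \rightarrow \Psi \quad \mbox{as } z \rightarrow 0, \quad
|\arg z - \phi| < \pi/2 + \varepsilon .
\]
For each $\tau$ this asymptotic condition determines the solution.
\end{prop}

Denote this solution by $Y^\phi$. For $\theta \in \R$, define the {\bf
Stokes factor} $S(\tau,\theta)$ by $Y^{\theta+} = Y^{\theta-}
S(\tau,\theta)$, where $\theta\pm$ are admissible numbers just above and
below $\theta$. Comparing asymptotics on the half plane $|\arg z - \theta| <
\pi/2$ shows that $S(\tau,\theta) - 1$ is supported on pairs of phase
$\theta$. If $\phi < \phi'$ are admissible at $\tau_0$, proposition
\ref{prggi} gives
\begin{equation} \label{eqiso}
\prod_{\phi < \theta < \phi'} S(\tau,\theta) = \prod_{\phi < \theta <
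\phi'} S(\tau_0,\theta)
\end{equation}
for $\tau$ near $\tau_0$, with factors in order of increasing $\theta$. It
also gives $S(\tau,\phi) = S(\tau,\phi') = 1$.

Call a pair $(i,j)$ with $i \neq j$ {\bf active} at $\tau$ if the $(i,j)$
entry of some Stokes factor is nonzero. A {\bf chain} from $i$ to $j$ is a
sequence of active pairs $(i,i_1), (i_1,i_2), \ldots, (i_m,j)$ having a
common phase. An active pair is {\bf primitive} if it is not joined by a
chain of length at least two. By induction on $|f_{ij}|$, every active pair
is joined by a chain of primitive pairs.

\begin{prop}
   \label{prwall} Let $\tau$ be sufficiently near $\tau_0 \in \Omega$.
\begin{description}
\item[(i)] Every pair active at $\tau$ is joined by a chain at $\tau_0$.
\item[(ii)] Every pair primitive at $\tau_0$ is active at $\tau$.
\end{description}
\end{prop}
\begin{prf}
Divide the circle into arcs of length less than $\pi$ whose endpoints are
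admissible at $\tau_0$, each containing at most one phase at $\tau_0$. Fix
such an arc. Let $I$ be the set of pairs joined at $\tau_0$ by a chain with
phase in this arc. The matrices $g$ with $g - 1$ supported on $I$ form a
unipotent group $G_I$, which contains the right side of (\ref{eqiso}).

At $\tau$, the pairs in $I$ still have phases in the arc. Any element of
$G_I$ is an ordered product of elements of $G_I$, each supported on pairs of
a single phase at $\tau$. Such an ordered factorization is unique, even in
the larger group defined by all pairs whose phase at $\tau$ lies in the arc.
Both claims follow by solving for the entries in increasing order of the
projection of $f_{ij}(\tau)$ to the bisector of the arc. So the factors on
the left of (\ref{eqiso}) lie in $G_I$, which is (i). For a primitive pair,
the $(i,j)$ entry is a homomorphism $G_I \rightarrow \Cm$, and (ii) follows
from (\ref{eqiso}).
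\end{prf}

For the rest of this section and in \S\S \ref{secsplit}--\ref{secram}, we
make the following assumption:
\begin{center}
($\dagger$) \ Some $D_0 \in H^2(X,\Z)$, not proportional to $c_1$, is
constant on the Newton polytope of $\delta_X$.
\end{center}
Then $\Omega$ is invariant under translation by $\Cm D_0$. Fix a small ball
$B \subset \Omega$. After replacing $D_0$ by a multiple, the idempotents at
$\tau + sD_0$ are single valued functions of $(\tau, e^s) \in B \times
\Cm^*$. The $u_i$ are roots of a monic polynomial whose coefficients are
Laurent polynomials in $e^s$. Hence
\[
u_i(\tau + sD_0) = \sum_{w \in \Z} u_{i,w}(\tau)\, e^{ws},
\]
a finite sum with holomorphic coefficients. Put $U_w =
\mathrm{diag}(u_{i,w})$.

\begin{prop}
   \label{prmono} Fix $\tau \in B$ and regard $f_{ij}$ as a function of
$s$. If $(i,j)$ is primitive at some point of the line $\tau + \Cm D_0$, then
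$f_{ij} = c\, e^{ws}$ for some $c \in \Cm^*$ and $w \in \Z$.
\end{prop}
\begin{prf}
Put $h_{ij} = |\mathrm{Im} (f_{ij}'/f_{ij})|$. Let $\Phi(s)$ be the maximum
of $h_{ij}(s)$ over the pairs active at $\tau + sD_0$, or $0$ if there are
none.

Suppose $(i,j)$ is joined by a chain at $s_0$. The value of $f_{ij}'/f_{ij}$
at $s_0$ is then a convex combination of the corresponding values for the
links, because the links have a common phase. So $\Phi(s_0)$ is the maximum
of $h_{ij}(s_0)$ over the primitive pairs, and is also the maximum over all
pairs joined by chains. By proposition \ref{prwall}, for $s$ near $s_0$,
\[
\max_{\mathrm{primitive\ at\ } s_0} h_{ij}(s) \ \leq \ \Phi(s) \ \leq \
\max_{\mathrm{joined\ at\ } s_0} h_{ij}(s),
\]
with equality at $s_0$. Both bounds are continuous and the lower one is
subharmonic. Therefore $\Phi$ is continuous and subharmonic.

Now $\Phi$ is a function of $e^s \in \Cm^*$. The logarithmic derivative
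$f'/f$ of a nonzero Laurent polynomial in $e^s$ tends to an integer at each
end of $\Cm^*$. Thus $\Phi$ tends to $0$ at both ends, and $\Phi = 0$ by the
maximum principle. A primitive pair remains active on an open set. There
$f_{ij}'/f_{ij}$ is real, so it is constant.
\end{prf}

Choose $\tau_0 \in B$ with the following two generic properties.
\begin{description}
\item[(a)] Any of the functions $f_{ij}$, $u_{i,w} - u_{j,w}$ which vanishes
at $\tau_0$ vanishes on $B$.
\item[(b)] Any ratio $f_{ij}/f_{kl}$ of nonzero functions which is real at
$\tau_0$ is constant on $B$.
\end{description}
At $\tau_0$, pairs of the same phase have proportional functions $f_{ij}$.
By proposition \ref{prmono}, each nontrivial Stokes factor at $\tau_0$
therefore has a {\bf weight} $w$: on its support, $f_{ij}(\tau_0 + sD_0)$ is
a multiple of $e^{ws}$. By (a) and (b) and (\ref{eqiso}), the Stokes factors
at points near $\tau_0$ are the same matrices as at $\tau_0$. We shrink $B$
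so that this holds on $B$.

\begin{prop}
   \label{prcommute} A Stokes factor of weight $w$ commutes with all Stokes
factors of other weights, and with $U_{w'}(\tau)$ for all $w' \neq w$ and
$\tau \in B$.
\end{prop}
\begin{prf}
The second claim follows from (a). For the first, move along the path $\tau_0
+ \sqrt{-1}\, t D_0$, $t \in \R$. Call $t$ regular if no nonzero $f_{ij}$
vanishes there and no nonconstant ratio $f_{ij}/f_{kl}$ is real there. Since
$0$ is regular, the irregular values form a discrete set. At regular values
every nontrivial Stokes factor has a weight, as above. On an interval of
regular values, a factor of weight $w$ is a constant matrix whose phase moves
with speed $w$.

Let $t_0$ be irregular, and apply (\ref{eqiso}) to a small arc about a phase
$\theta_0$ at $t_0$. By proposition \ref{prwall}, just before $t_0$ this arc
carries at most one nontrivial factor $S_w$ of each weight $w$, at phase
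$\theta_0 + w(t-t_0)$. Just after $t_0$ it carries factors $S'_w$, in the
opposite order. So
\[
\prod_{w \ \mathrm{decreasing}} S_w \ = \prod_{w \ \mathrm{increasing}} S'_w .
\]
Expand both sides in the matrices $S_w - 1$ and $S'_w - 1$. On the support of
either of these, $f_{ij}$ is a positive multiple of one fixed monomial of
weight $w$. Hence the term indexed by a set of weights is supported on pairs
for which $f_{ij}$ involves exactly those weights. The terms with one weight
give $S'_w = S_w$. The terms with two weights then give $S_w S_{w'} = S_{w'}
S_w$.

Thus every Stokes factor persists for all $t$, and two factors commute if
their phases cross. Any two factors of different weights cross at some $t
\in \R$.
\end{prf}

\section{Splitting the Quantum Cohomology}
   \label{secsplit}

Fix an integer $w_0$. Let $\B_1$ be the unital algebra of matrices generated
by the Stokes factors of weight $w_0$ and the $U_{w_0}(\tau)$, $\tau \in B$.
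Let $\B_2$ be generated in the same way by all the other weights. By
proposition \ref{prcommute}, $\B_1$ and $\B_2$ commute. Each of them is
therefore preserved by $\mathrm{ad}\, U(\tau)$, and by conjugation by every
Stokes factor.

\begin{prop}
   \label{prconstant} For $a = 1,2$, the algebra $\C_a := \Psi(\tau) \B_a
\Psi(\tau)^{-1} \subset \End(H)$ is independent of $\tau \in B$ and is
invariant under the adjoint action of $\sltwo$.
\end{prop}
\begin{prf}
Let $\omega$ span the top exterior power of $\B_a$, and let matrices act on
it through conjugation. Stokes factors are unipotent, so they fix $\omega$.
Hence $Y^\phi \cdot \omega$ is independent of $\phi$. Since
$Y^{\phi+2\pi}$ is $Y^\phi$ moved to the next sheet, $Y^\phi \cdot \omega$
is single valued on $\Cm^*$. Let $\kappa(\tau)$ be the trace of
$\mathrm{ad}\, U(\tau)$ on $\B_a$, and put
\[
g(\tau,z) := e^{\kappa/z}\, Y^\phi \cdot \omega = (Y^\phi e^{U/z}) \cdot
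\omega .
\]
By proposition \ref{prggi}, $g$ is an entire function of $z$, with value
$\Psi \cdot \omega$ at $0$.

Write $Y^\phi = L z^{-\mu} z^\ell K$ with $K$ constant, and put $\omega' = K
\cdot \omega$. The operator $z^{-\mu}$ acts on $\End(H)$ with integer
exponents. So $z^\ell \cdot \omega'$ is single valued, which forces $\ell
\cdot \omega' = 0$. In a finite dimensional $\sltwo$-module, the kernel of
$\ell$ has nonnegative $\mu$-weights. Hence, as $z \rightarrow \infty$,
\[
g = e^{\kappa/z}\, L z^{-\mu} \cdot \omega'
\]
tends to the weight zero part of $\omega'$. By Liouville's theorem $g$ is
independent of $z$. Its value is killed by $\ell$ and $\mu$, and so by
$\sltwo$. This value spans the top exterior power of $\C_a$, so $\C_a$ is
invariant.

Finally, $e^{-\kappa/z} g$ is flat in the $\tau$ directions for every $z$.
Letting $z \rightarrow \infty$ gives $\partial_D g = 0$.
\end{prf}

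\begin{thm}
   \label{thsplit} Assume $(\dagger)$. There are nonzero subspaces with
$H^2(X,\Q) = V_1 \oplus V_2$, and positive integers with $n = n_1 + n_2$,
having the following properties. Write $D = D_1 + D_2$ for the components of
a class, $c_1 = \ell_1 + \ell_2$, and $\Gamma \otimes \Q = W_1 \oplus W_2$
for the dual decomposition.
\begin{description}
\item[(i)] If $A$ is ample and $t > 0$, then $A_1 + tA_2$ satisfies hard
Lefschetz.
\item[(ii)] The kernel of cup product with $\ell_a^{n_a}$ on $H^2(X,\Q)$ is
$V_a$.
\item[(iii)] If $\beta \notin W_1 \cup W_2$ and $\alpha$ is a polynomial in
divisor classes, then $Q_\beta \alpha = 0$.
\item[(iv)] If $\beta_a \in \Gamma \cap W_a$, then $v_{\beta_1 + \beta_2} =
v_{\beta_1} v_{\beta_2}$.
\end{description}
\end{thm}
\begin{prf}
We work first over $\Cm$. By (\ref{eqcan}), for each $\tau \in B$ a class $D
\in H^2$ can be written as
\begin{equation} \label{eqtwo}
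D = x_1 + x_2, \qquad x_1 = \sum_i (\partial_D u_{i,w_0})\, \epsilon_i,
\qquad (x_a *_\tau) \in \C_a .
\end{equation}
So $\C_1 + \C_2$ contains every $D *_\tau$, and hence every coefficient in
(\ref{eqdiv}). In particular it contains $\ell$. Being an $\sltwo$-submodule,
it contains all of $\sltwo$.

{\it The bigrading.} The algebras $\C_a$ are graded. Write $\ell = \ell' +
\ell''$ and $\lambda = \lambda' + \lambda''$, with summands in $\C_1$ and
$\C_2$ of the same degrees as $\ell$ and $\lambda$. Put $2\mu_1 =
[\ell',\lambda']$ and $2\mu_2 = [\ell'',\lambda'']$. Then $\mu = \mu_1 +
\mu_2$, and $\mathrm{ad}\, \mu_a$ agrees with $\mathrm{ad}\, \mu$ on $\C_a$.
This gives two commuting actions of $\sltwo$ on $H$. The class $1$ is a
lowest weight vector for both, say $\mu_a 1 = -(n_a/2) 1$, where the $n_a$ are
nonnegative integers with sum $n$. Bigrade $H$ by the eigenvalues of $\mu_a +
n_a/2$.

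Put $\A = \C_1 \C_2 1$. Elements of $\C_1 1$ are sums of classes of bidegrees
$(p,0)$ with $p \geq 0$, and similarly for $\C_2 1$. The bidegrees in $\A$ are
therefore nonnegative. By the symmetry of $\sltwo$-modules they are at most
$(n_1,n_2)$. Note that $\A$ contains all polynomials in divisors.

Set $V_a = H^2 \cap \C_a 1$. In (\ref{eqtwo}) we have $x_a \in \C_a 1$.
Comparing bidegrees shows that $H^2 = V_1 \oplus V_2$, and that $x_a$ differs
from $D_a$ by a scalar. Therefore
\begin{equation} \label{eqin}
(D *_\tau) \in \C_a \quad \mbox{for all } D \in V_a .
\end{equation}
In particular $\ell' = \ell_1 \cup$ and $\ell'' = \ell_2 \cup$.

{\it The choice of $w_0$.} Put $b_w = \sum_i u_{i,w} \epsilon_i$. Then $c_1 =
\sum b_w$, and $D_0 = \sum w b_w$ by (\ref{eqcan}). The comparison of
bidegrees just made shows that $b_{w_0}$ differs from $\ell_1$ by a scalar. If
for every $w_0$ one of $V_1, V_2$ were zero, each $b_w$ would lie in $\Cm 1 +
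\Cm c_1$. Then $D_0$ would be proportional to $c_1$. So we may choose $w_0$
with $V_1, V_2 \neq 0$. The bound on bidegrees in $\A$ gives $n_a \geq 1$.

{\it Properties {\rm (i)} and {\rm (ii)}.} Conjugation by $t^{\mu_2}$ carries
$A \cup$ to $(A_1 + tA_2) \cup$, which proves (i). The operator $\ell_2^{n_2}$
kills $V_2$ by the bound on bidegrees. It is injective on $V_1$, where $\mu_2 =
-n_2/2$. The other case of (ii) is symmetric.

{\it Property {\rm (iii)} and rationality.} If $\beta$ pairs nontrivially with
$V_a$, then $Q_\beta \in \C_a$ by (\ref{eqin}). So if $\beta \notin W_1 \cup
W_2$, then $Q_\beta$ commutes with both algebras. Since it kills $1$, it kills
$\A$.

The classes $\beta$ with $Q_\beta \A \neq 0$ span $\Gamma \otimes \Cm$. Indeed,
if $D$ is orthogonal to all of them, then $D *_\tau$ acts on $\A$ as the
nilpotent operator $D \cup$. It is also semisimple, so $D = D *_\tau 1 = 0$.
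These classes are integral and lie in $W_1 \cup W_2$. Hence the decompositions
are defined over $\Q$.

{\it Property {\rm (iv)}.} Define a series $P^{(a)}$ by the recursion
(\ref{eqrec}), using $\ell_a$ in place of $\ell$ and only classes in $W_a$. Its
coefficients lie in $\C_a$. On $\A$, the product $P^{(1)} P^{(2)}$ satisfies
(\ref{eqrec}), so it equals $P$ there. Elements of $\C_a$ change only the
$a$th degree, and the bidegree $(0,0)$ part of $H$ is $\Cm 1$. So the series
(\ref{eqperiod}) is the product of a series supported in $W_1$ and a series
supported in $W_2$, each with constant term $1$.
\end{prf}

\section{Splitting the Nef Cone}
   \label{secnef}

We keep the notation of theorem \ref{thsplit}. Recall that the nef cone of $X$
is rational polyhedral, and that rational nef classes are semiample.

\begin{prop}
   \label{prnef} If $A \in H^2(X,\Q)$ is ample, then $A_1$ and $A_2$ are nef.
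\end{prop}
\begin{prf}
By symmetry it suffices to show that $A_t = A_1 + tA_2$ is ample for $0 < t
\leq 1$. If not, take the largest $t$ in this range for which it fails. Then
$A_t$ is nef and rational, and it defines a contraction $X \rightarrow Z$ which
is not finite.

Let $T \subset X$ be a subvariety with image of dimension $m$ and general fibre
of dimension $d$. Then $A_t^{m+1} \cup [T] = 0$. Since $[T]$ is a nonzero class
of codimension $n - m - d$, hard Lefschetz for $A_t$ gives $m \geq n - 2(n - m -
d)$. That is, $m + 2d \leq n$. Hence $\dim X \times_Z X \leq n$.

Choose an extremal ray contracted by this map, and let $\gamma$ be the class of
a rational curve of least anticanonical degree in that ray. Each genus zero
stable map of class $\gamma$ has a single nonconstant component, which is
birational to its image. By bend and break, only finitely many such curves pass
through two distinct points. So the evaluation map
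\[
\overline{M}_{0,2}(X,\gamma) \rightarrow X \times_Z X
\]
is generically finite on every irreducible component. The virtual dimension is
$n + c_1 \cdot \gamma - 1 \geq n$, and it bounds the dimension of each component
from below. All components therefore have dimension $n$, equal to the virtual
dimension, and the virtual class is the fundamental cycle. It follows that
\[
\sum_i {n \choose i} \langle A^i, A^{n-i} \rangle_\gamma > 0 .
\]
By \ref{thsplit}(iii), $\gamma$ lies in $W_1$ or $W_2$. Then $A_t \cdot \gamma$
equals $A \cdot \gamma$ or $tA \cdot \gamma$, and is positive. This is a
contradiction.
\end{prf}

Let $\varphi_a \colon X \rightarrow Y_a$ be the contraction defined by $\ell_a$.
It has connected fibres, and $Y_a$ is normal. By \ref{thsplit}(ii), $\dim Y_a =
n_a$. Since $\ell_1 + \ell_2$ is ample, the map
\[
\varphi = (\varphi_1,\varphi_2) \colon X \rightarrow Y_1 \times Y_2
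\]
is finite and surjective. In particular each $\varphi_a$ is equidimensional. Its
general fibre is Fano, by adjunction.

For $D \in V_2$ and small rational $\varepsilon$ of either sign, $\ell_2 +
\varepsilon D$ is nef by proposition \ref{prnef}. So a curve is contracted by
$\varphi_2$ if and only if its class lies in $W_1$. The same holds with the
indices exchanged.

\begin{prop}
   \label{prsmooth} Each $\varphi_a$ is smooth outside a closed subset of $X$
of codimension at least two.
\end{prop}
\begin{prf}
Suppose $\varphi_2$ is nowhere smooth along a prime divisor $E$. By generic
smoothness and equidimensionality, $E' = \varphi_2(E)$ is a divisor. Then $E$
misses the general fibre, so $[E] \cup \ell_2^{n_2} = 0$ and $[E] \in V_2$.
Thus $E$ has degree zero on every contracted curve. As the fibres are
connected, $E = \varphi_2^{-1}(E')$ as a set.

Take a general complete intersection curve in $Y_2$. It meets $E'$
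transversally at general points. Over this curve $\varphi_2$ has a section, by
the theorem of Graber, Harris and Starr \cite{GHS}. So $E$ occurs with
multiplicity one in $\varphi_2^* E'$. Then $\varphi_2$ is smooth at the generic
point of $E$, a contradiction.
\end{prf}

\section{Point Descendants and Ramification}
   \label{secram}

We first interpret the numbers $v_\beta$ as degrees. Let $\Af$ be an affine
space whose coordinates have positive integer weights, and let $\Cm^*$ act with
these weights. Let $Z \subset \Af$ be a closed reduced subscheme of pure
dimension $m$. Its {\bf weighted degree} $\deg Z$ is defined by the condition
that polynomials of weight at most $k$ restrict to a space of functions on $Z$
of dimension $(\deg Z) k^m/m! + o(k^m)$. We use three standard properties.
\begin{description}
\item[(D1)] Suppose $Z'$ is a union of irreducible components of the locus cut
out in $Z$ by polynomials of weight at most $w$, and that $Z'$ has pure
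codimension $s$ in $Z$. Then $\deg Z' \leq w^s \deg Z$. This is B\'ezout's
inequality, obtained by cutting with $s$ general linear combinations of the
polynomials.
\item[(D2)] The limits of points of $\varepsilon \cdot Z$, as $\varepsilon
\rightarrow 0$, form the support of the flat limit of $Z$. This set has pure
dimension $m$ and degree at most $\deg Z$.
\item[(D3)] If $Z$ is invariant, its equivariant multiplicity at the origin is
$(\deg Z) z^{-m}$, where $z$ is the equivariant parameter.
\end{description}

Embed $Y_a$ in a projective space so that the hyperplane class pulls back to a
multiple $h_a$ of $\ell_a$. Let $x \in X$ be very general. Then $\varphi$ is
\'etale at $x$, and every rational curve through $x$ is free
\cite[II.3.11]{Kol}. Choose coordinates with $\varphi_a(x) = [1:0: \cdots :0]$.

Let $M_\beta$ be the scheme of maps $f \colon \PP^1 \rightarrow X$ of class
$\beta$ with $f(\infty) = x$. It is smooth of pure dimension $c_1 \cdot \beta$.
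In the affine coordinate $\zeta$, the map $\varphi_a f$ is given by a tuple of
polynomials. The first is monic of degree $d = h_a \cdot \beta$, and the others
have lower degree. Give the coefficient of $\zeta^{d-k}$ weight $k$, and let
$\Af_\beta$ be the affine space of all pairs of tuples of this shape. We obtain
a map $u \colon M_\beta \rightarrow \Af_\beta$. Since $\varphi$ is \'etale at
$x$, the map $f$ is determined by $\varphi f$, so $u$ is injective. Let
$Z_\beta$ be the closure of its image.

\begin{prop}
   \label{prenum} We have $v_\beta = \deg Z_\beta$. There is a constant $C$
such that $0 \leq v_\beta \leq C^{c_1 \cdot \beta}/(c_1 \cdot \beta)!$ for all
effective $\beta$.
\end{prop}
\begin{prf}
Consider genus zero stable maps to $X \times \PP^1$ of class $(\beta,1)$. Let
$G_\beta$ be the substack on which the parametrized component has nothing
attached at $\infty$ and sends $\infty$ to $x$. It has a $\Cm^*$-equivariant
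virtual class of dimension $c_1 \cdot \beta$. Givental's morphism \cite{Giv}
replaces each tree of unparametrized components by a common zero of the tuples.
It extends $u$ to an equivariant map $G_\beta \rightarrow \Af_\beta$. This map
is proper, because $G_\beta$ is open and closed in the preimage of $\Af_\beta$
in the full space of stable maps. The preimage in $G_\beta$ of the tuples
without common zeros is $M_\beta$.

The fixed locus consists of maps whose parametrized component is constant, with
a tree of class $\beta$ attached at $0$. By virtual localization \cite{GP}, the
equivariant multiplicity of $u_* [G_\beta]^{\mathrm{vir}}$ is
\[
\Big\langle \frac{\mathrm{pt}}{z(z-\psi)} \Big\rangle_\beta = v_\beta\,
z^{-c_1 \cdot \beta}.
\]
By (D3), it now suffices to show that $u(G_\beta \setminus M_\beta)$ has
dimension less than $c_1 \cdot \beta$.

A point of this image is determined by the parametrized component, the points
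at which trees are attached, and discrete data. A parametrized component of
class $\beta'$ moves in dimension $c_1 \cdot \beta'$. A tree of anticanonical
degree at least two adds at most one parameter. A tree of degree one adds none:
rational curves of degree one are not free, so they lie in a closed set
avoiding $x$, which the parametrized component meets in finitely many points.
So each tree adds fewer parameters than its degree, as required.

For the bound, note that the differential equation for $L(0,z)$ shows that
$L(0,z)^{-1}$ is an entire function of $1/z$ of exponential type. Apply Cauchy's
estimates to (\ref{eqperiod}), whose coefficients we have just shown to be
nonnegative.
\end{prf}

\begin{prop}
   \label{prunram} The map $\varphi$ is unramified in codimension one.
\end{prop}
\begin{prf}
Suppose the ramification divisor $R$ is nonzero. We will show that some sequence
of point descendants grows too quickly.

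{\it A section.} A component of $R$ dominates one of the $Y_a$, say $Y_1$. So it
meets the general fibre of $\varphi_1$. That fibre is rationally connected, so it
contains a free rational curve which meets $R$ and is not contained in $R$. Let
$\beta_2 \in W_2$ be its class, and put $\nu = R \cdot \beta_2 > 0$.

This curve is free in $X$. Let $f$ be a general deformation of it. We may assume
that $x = f(\infty)$ is very general. By proposition \ref{prsmooth} and
\cite[II.3.7]{Kol}, $f$ lies where both $\varphi_a$ are smooth and over the smooth
locus of $Y_1 \times Y_2$. Write $T$ for the relative tangent bundle of
$\varphi_2$, and $\bar f = \varphi_2 f$. Since $\varphi_1 f$ is constant, the
ramification formula gives $\deg f^* T = -\nu$.

Regard $f$ as a section of the family over $\PP^1$ induced by $\bar f$. Attach
sufficiently many very free curves in general fibres, and smooth the resulting
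comb while fixing $x$ \cite[II.7.9, IV.6.10]{Kol}. This gives a lift $\sigma$ of
$\bar f$ with $\sigma(\infty) = x$ and $\sigma^* T$ nef. Its class is $\beta_2 +
\beta_0$ with $\beta_0 \in \Gamma \cap W_1$. Put $r = c_1 \cdot \beta_0$, so that
$\deg \sigma^* T = r - \nu$. Also put $d_0 = h_1 \cdot \beta_0$ and $d_2 = h_2
\cdot \beta_2$.

Let $F$ be the fibre of $\varphi_2$ through $x$. The lifts of $\bar f$ obtained by
deforming $\sigma$, and having nef pullback of $T$, pass through every point of
an open neighbourhood $F^\circ$ of $x$ in $F$.

{\it A degeneration.} Fix $j \geq 1$. Put $\beta = j\beta_0$ and $\beta' =
(j+1)\beta_0 + \beta_2$. In $Z_{\beta'}$, impose the condition that the second
tuple is that of $\bar f$. Let $Z'$ be the union of the components of this locus
of dimension $(j+1)r - \nu$. They have codimension $s = c_1 \cdot \beta_2 + \nu$,
and the equations have weight at most $d_2$. Let $Z'' \subset Z_{\beta'}$ be the
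limit of $Z'$ described in (D2). By (D1) and (D2),
\begin{equation} \label{eqone}
\deg Z'' \leq d_2^{\,s}\, v_{\beta'} .
\end{equation}
On $Z''$ the second tuple is $(\zeta^{d_2},0,\ldots,0)$. Let $\iota \colon
\Af_\beta \rightarrow \Af_{\beta'}$ multiply the first tuple by $\zeta^{d_0}$ and
the second by $\zeta^{d_2}$. This is an embedding which preserves weights. We
claim that $\iota(Z_\beta) \subset Z''$.

Let $g$ be general in a component of $M_\beta$. It lies in $F$. The normal bundle
of $F$ is trivial and $g$ is free in $X$, so $g^* T$ is nef. Since $M_\beta$ is
invariant under translations of $\zeta$, we have $g(0) \in F^\circ$. Choose a
deformation $\sigma'$ of $\sigma$, as above, with $\sigma'(\infty) = g(0)$.

Blow up $\PP^1 \times \Af^1_\varepsilon$ at $(\infty,0)$. The fibre over
$\varepsilon = 0$ consists of the original line and an exceptional line with
coordinate $\varepsilon \zeta$. The maps $\sigma'$ and $g$ on these two lines
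define a lift of $\bar f$ on this nodal curve. It sends the point $p$ at infinity
of the exceptional line to $x$. Since $T$ is nef on both components, $H^1(T(-p))
= 0$. So the lift extends to lifts $\sigma_\varepsilon$ of $\bar f$ on nearby
fibres, with $\sigma_\varepsilon(\infty) = x$. At $\sigma_\varepsilon$ the scheme of
such lifts is smooth of dimension $(j+1)r - \nu$. Therefore
$u(\sigma_\varepsilon) \in Z'$.

The graphs of the maps $\zeta \mapsto \sigma_\varepsilon(\zeta/\varepsilon)$
converge in $G_{\beta'}$ to the graph of $g$ with $\sigma'$ attached at $0$. Hence
$\varepsilon \cdot u(\sigma_\varepsilon)$ tends to $\iota(u(g))$. This proves the
claim.

{\it The estimate.} The subspace $\iota(\Af_\beta)$ is cut out in $Z''$ by linear
equations of weight at most $(j+1)d_0$. Consider a point of $Z'' \cap
\iota(\Af_\beta)$ near $\iota(u(g))$. It is the image of a point of $G_{\beta'}$,
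so it has the form $\iota(u(g'))$, where the parametrized component $g'$ has the
same $h_1$- and $h_2$-degrees as $g$. Only finitely many classes $\gamma$ have these
degrees. For $\gamma \neq \beta$ the closed set $Z_\gamma$ does not contain $u(g)$,
since a based map is determined by its composite with $\varphi$. So $g' \in
M_\beta$.

Thus $\iota(Z_\beta)$ is a union of components of $Z'' \cap \iota(\Af_\beta)$, of
codimension $r - \nu$ in $Z''$. By (D1), (\ref{eqone}) and \ref{thsplit}(iv),
\[
v_{j\beta_0} \ \leq \ \big((j+1)d_0\big)^{r-\nu}\, d_2^{\,s}\, v_{\beta_2}\,
v_{(j+1)\beta_0} .
\]
The existence of $\sigma$ gives $v_{\beta_0} v_{\beta_2} = v_{\beta_0+\beta_2} > 0$.
By induction on $j$, there is a constant $c > 0$ with
\[
v_{j\beta_0} \geq c^{\,j} (j!)^{\nu - r} \qquad \mbox{for all } j \geq 1.
\]
On the other hand, proposition \ref{prenum} gives $v_{j\beta_0} \leq C^{jr}
(j!)^{-r}$. Since $\nu > 0$, these bounds are incompatible.
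\end{prf}

\begin{thm}
   \label{thproduct} If $\delta_X \neq 0$ and $(\dagger)$ holds, then $X$ is a
product of two manifolds of positive dimension.
\end{thm}
\begin{prf}
Let $Y_a^\circ$ be the smooth locus of $Y_a$, and put $X^\circ =
\varphi^{-1}(Y_1^\circ \times Y_2^\circ)$. By proposition \ref{prunram} and purity
of the branch locus, $\varphi$ is \'etale on $X^\circ$. The Fano manifold $X$ is
simply connected, and $X \setminus X^\circ$ has codimension at least two. So
$X^\circ$ is the universal cover $\tilde{Y}_1^\circ \times \tilde{Y}_2^\circ$ of
$Y_1^\circ \times Y_2^\circ$. The general fibre of $\varphi_a$ on $X^\circ$ is
connected, so $\tilde{Y}_a^\circ = Y_a^\circ$. Thus $\varphi$ is a finite birational
map onto a normal variety, and hence an isomorphism.
\end{prf}

\section{The Zeros of the Quantum Euler Class}
   \label{seczeros}

We now drop the assumption ($\dagger$). Call a manifold {\bf indecomposable} if
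it has positive dimension and is not a product of two manifolds of positive
dimension.

\begin{thm}
   \label{thmain} Let $X = X_1 \times \cdots \times X_k$ be a Fano manifold,
written as a product of indecomposable factors, and suppose $\delta_X \neq 0$. A
class in $H^2(X,\Q)$ is constant on the Newton polytope of $\delta_X$ if and only
if it lies in the span of $c_1(X_1), \ldots, c_1(X_k)$. In particular, this
polytope has dimension $b_2(X) - k$.
\end{thm}
\begin{prf}
The factors are Fano, and $H^2(X) = \bigoplus H^2(X_a)$. By the K\"unneth formula
for quantum cohomology \cite{Beh}, $e_q(X) = \bigotimes e_q(X_a)$. Hence $\delta_X$
is a product of positive powers of the $\delta_{X_a}$, which involve disjoint sets
of variables. This reduces the statement to $k = 1$, which is theorem
\ref{thproduct}.
\end{prf}

\begin{cor}
   \label{counit} The quantum Euler class of a Fano manifold is a unit if and
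only if the manifold is a product of Fano manifolds of Picard number one whose
small quantum cohomology is semisimple.
\end{cor}
\begin{prf}
The class $e_q$ is a unit exactly when $\delta_X$ is a nonzero monomial. By
theorem \ref{thmain}, this means that $\delta_X \neq 0$ and $k = \rho$.
\end{prf}

Let ${\bf T} = \mathrm{Spec}\, \Cm[\Gamma]$ be the torus of quantum parameters.
Let ${\bf T}^\circ$ be the open set where the quantum cohomology is semisimple.

\begin{cor}
   \label{cohyp} Suppose ${\bf T}^\circ$ is not empty, and let $k$ be the number
of indecomposable factors of $X$.
\begin{description}
\item[(i)] The logarithmic Kodaira dimension of ${\bf T}^\circ$ is $\rho - k$. If
$X$ is indecomposable, the quotient of ${\bf T}^\circ$ by the one-parameter
subgroup defined by $c_1$ is of log general type.
\item[(ii)] Suppose $k < \rho$, and let $\mathcal{O} \subset \Cm$ be a finitely
generated ring. The points $q \in {\bf T}(\mathcal{O})$ with $\delta_X(q) \in
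\mathcal{O}^\times$ are not Zariski dense in ${\bf T}$.
\end{description}
\end{cor}
\begin{prf}
The graph of $\delta_X$ embeds ${\bf T}^\circ$ as a closed subvariety of ${\bf T}
\times \Cm^*$. By theorem \ref{thmain}, its stabilizer under translation has
dimension $k$. The logarithmic Kodaira dimension of a subvariety of a torus is its
dimension minus that of its stabilizer \cite{Iit}. This gives the first claim of
(i), and the second follows in the same way on the quotient torus.

The group $\mathcal{O}^\times$ is finitely generated. By Laurent's theorem
\cite{Lau}, a subvariety of a torus in which the points of a finitely generated
group are dense is a coset of a subtorus. The graph is not a coset when $k <
\rho$, and this gives (ii).
\end{prf}

The smallest examples already show the contrast. For $\PP^1 \times \PP^1$ the norm
is a monomial. Now let $X$ be the blow-up of $\PP^2$ at a point. Write $q_1, q_2$
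for the parameters of the fibre and the exceptional curve. The quantum cohomology
is generated by the fibre class $y$, subject to
\[
y^4 + q_2 y^3 - q_1 q_2^2 = 0 .
\]
It fails to be semisimple exactly when $256 q_1 + 27 q_2^2 = 0$, so ${\bf
T}^\circ/\Cm^*$ is a sphere with three punctures. Here $e_q$ is neither a unit nor
a zero divisor. By theorem \ref{thmain}, the same is true for every indecomposable
Fano manifold with $\rho \geq 2$ and $\delta_X \neq 0$.

If $G$ is simple, then $G/P$ is indecomposable, so its quantum Euler class can be
a unit only when $P$ is maximal. In particular, the Grassmannians are the only
partial flag manifolds of type $A$ to which the semisimplicity statement of
\cite{Abr}, for all values of the parameters, extends.

We have not determined which Fano manifolds of Picard number one have semisimple
quantum cohomology, and our results say nothing when $\delta_X = 0$.

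\end{document}
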